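\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\Imat}{\mathsf{I}}
\newcommand{\Jmat}{\mathsf{J}}
\newcommand{\Dmat}{\mathsf{D}}
\newcommand{\Mmat}{\mathsf{M}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{frontmatter}
\title{Perfect codes which satisfy a parity check}
\author{Claude}
\date{Autonomous unpublished manuscript}

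\begin{abstract}
It is a long-standing open problem whether a nontrivial perfect code exists over an alphabet whose size $q$ is not a prime power. Lenstra showed in 1972 that such a code cannot be a group code. We obtain obstructions from a single parity check, with no linearity or symmetry assumed of the code. We prove that a code with the parameters of a $q$-ary Hamming code which satisfies a parity check exists if and only if $q$ is a prime power. We also prove that when $q$ is composite and squarefree, no nontrivial perfect code of any length or radius satisfies a parity check. The general existence problem remains open.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Perfect codes are the error-correcting codes which attain the sphere-packing bound, and their classification is one of the oldest problems of coding theory. Let $Q$ be an alphabet of size $q\geq 2$ and let $e\geq 1$. A code $C\subseteq Q^n$ is \emph{$e$-perfect}, or \emph{perfect of radius $e$}, if the Hamming balls of radius $e$ about its words partition $Q^n$. In this case $|C|=q^n/V$, where
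\[
V=\sum_{j=0}^e\binom nj(q-1)^j
\]
is the size of a ball. We call $C$ \emph{nontrivial} if $|C|\geq2$, so that $n\geq 2e+1$.

The basic examples are the Hamming codes, which are $1$-perfect of length
\begin{equation}\label{eq:hamming}
n=\frac{q^m-1}{q-1}\qquad(m\geq2)
\end{equation}
and exist whenever $q$ is a prime power. For arbitrary $q$, we say that a $1$-perfect code of length \eqref{eq:hamming} has \emph{Hamming parameters}.

For prime powers $q$, the possible parameters of perfect codes were determined by Tiet\"av\"ainen \cite{Tietavainen}, following work of van Lint, and by Zinoviev and Leontiev \cite{ZL}. For other values of $q$ no nontrivial perfect code is known. The radii $e\geq3$ were excluded by Reuvers, Best and Hong \cite{Reuvers,Best,Hong}, and the case $e=2$ has been studied by Diophantine methods (see \cite{Cazorla,Bennett}). The case $e=1$ is of a different nature, since Hamming parameters pass both the sphere-packing condition and Lloyd's condition for every $q$. Golomb and Posner \cite{GolombPosner} excluded $(n,q)=(7,6)$ using the nonexistence of orthogonal Latin squares of order $6$, and Heden and Roos \cite{HedenRoos} excluded some further parameters. We refer to \cite{Heden} for a survey.

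The following theorem of Lenstra applies to all lengths, at the cost of an algebraic hypothesis.

\begin{thm}[{\cite{Lenstra}}]\label{thm:lenstra}
Let $G_1,\ldots,G_n$ be groups of order $q$. If a subgroup of $G_1\times\cdots\times G_n$ is a nontrivial perfect code, then $q$ is a prime power.
\end{thm}

Over finite fields there are many perfect codes which are not group codes. A much larger class is formed by the codes which are not of full rank, that is, which satisfy at least one linear equation. Ranks of perfect codes were studied by Etzion and Vardy \cite{EtzionVardy} and by Phelps and Villanueva \cite{PhelpsVillanueva}, and Heden and Krotov \cite{HedenKrotov} described how the codes which are not of full rank are assembled from smaller components. This class is thus a natural place to look for examples over other alphabets. We define it in a way which needs no structure on $Q$.

\begin{dfn}\label{def:check}
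Let $p$ be a prime. A \emph{parity check modulo $p$} for a code $C\subseteq Q^n$ is a sequence of maps $\varphi_1,\ldots,\varphi_n\colon Q\to\Z_p$ such that:
\begin{enumerate}
\item[(P1)] at least one $\varphi_i$ is not constant,
\item[(P2)] $\varphi_1(x_1)+\cdots+\varphi_n(x_n)=0$ for all $x\in C$.
\end{enumerate}
We say that $C$ \emph{satisfies a parity check} if it has one modulo some prime.
\end{dfn}

The maps $\varphi_i$ are arbitrary, so this property is invariant under the isometries of $Q^n$. If $Q$ is an abelian group and $C$ lies in a coset of a proper subgroup of $Q^n$, then $C$ has a parity check modulo each prime dividing the index of that subgroup.

In this paper we decide the existence of perfect codes satisfying a parity check for all Hamming parameters, and for all parameters over alphabets of composite squarefree size. We do not solve the existence problem for perfect codes in general. What is left open is described in Remark \ref{rem:open}.

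In Section \ref{sec:decomp} we show that a parity check cuts a perfect code into fibres over smaller alphabets. The number of fibres is a power of $p$, and in Section \ref{sec:div} we use this to derive two divisibility conditions.

Finally, in Section \ref{sec:main} we combine the two conditions. If $q$ is not a prime power, then a parity check modulo $p$ forces $p^2\mid q$, and forces the largest zero of the Lloyd polynomial to be a power of $p$ or twice one (Theorem \ref{thm:main}). The results on Hamming parameters and on squarefree alphabets follow at once. For radius $1$ we also treat checks with values in a non-abelian group.

\section{Background}

\subsection{Functions on a product of sets}

We use the harmonic analysis of the Hamming scheme (see \cite{Delsarte}) in a form which allows alphabets of different sizes. Write $[n]=\{1,\ldots,n\}$ and let $X=X_1\times\cdots\times X_n$ be a product of nonempty finite sets. For $S\subseteq[n]$, let $U_S(X)$ be the span of the functions
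\[
x\mapsto\prod_{i\in S}h_i(x_i),\qquad\text{where }h_i\colon X_i\to\C\text{ and }\sum_{a\in X_i}h_i(a)=0.
\]
In particular $U_\varnothing(X)$ consists of the constants. These spaces are closed under complex conjugation, and $\C^X$ is their orthogonal direct sum. The \emph{spectrum} of $f\in\C^X$ is the set $\Sp(f)$ of those $S$ for which $f$ has a nonzero component in $U_S(X)$. Equivalently,
\[
S\in\Sp(f)\quad\Longleftrightarrow\quad\sum_{x\in X}f(x)h(x)\neq0\text{ for some }h\in U_S(X).
\]

Let $\Imat$ be the identity operator on $\C^X$, and let $\Jmat_i$ be summation over the $i$th coordinate:
\[
(\Jmat_if)(x)=\sum_{a\in X_i}f(x_1,\ldots,x_{i-1},a,x_{i+1},\ldots,x_n).
\]
Then $\Jmat_i$ maps integer-valued functions to integer-valued functions, and for $h\in U_S(X)$ we have
\begin{equation}\label{eq:J}
\Jmat_ih=\begin{cases}0&\text{if }i\in S,\\ |X_i|\,h&\text{if }i\notin S.\end{cases}
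\end{equation}

\subsection{Perfect codes}

Summation over balls of radius $e$ acts on $U_S(Q^n)$ as multiplication by $L_e(|S|)$, where
\[
L_e(x)=\sum_{j=0}^e(-1)^j(q-1)^{e-j}\binom{x-1}{j}\binom{n-x}{e-j}
\]
is the \emph{Lloyd polynomial}. This operator maps the characteristic function of an $e$-perfect code to the constant $1$, which leads to Lloyd's theorem.

\begin{thm}[{\cite{Delsarte,Lenstra}}]\label{thm:lloyd}
Let $C\subseteq Q^n$ be a nontrivial $e$-perfect code with characteristic function $f$. Then $L_e$ has $e$ distinct zeros $w_1<\cdots<w_e$ in $[n]$, and $|S|\in\{w_1,\ldots,w_e\}$ for every nonempty $S\in\Sp(f)$.
\end{thm}

We keep the notation $f$ and $w_1,\ldots,w_e$ throughout. Since $L_e(0)=V$ and the leading coefficient of $L_e$ is $(-q)^e/e!$, we have
\begin{equation}\label{eq:V}
V=\frac{q^e\,w_1\cdots w_e}{e!}.
\end{equation}
By Theorem \ref{thm:lloyd}, $C$ is an orthogonal array of strength $w_1-1$. That is, any $w_1-1$ coordinates of a uniformly random codeword are independent and uniformly distributed on $Q$.

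\begin{thm}[{\cite{Reuvers,Best,Hong}}]\label{thm:radius}
If $q$ is not a prime power, then every nontrivial perfect code over $Q$ has radius $1$ or $2$.
\end{thm}

We will need to know that $w_1$ is close to $n$.

\begin{lem}\label{lem:zeros}
Suppose that $q$ is not a prime power and that there is a nontrivial $e$-perfect code in $Q^n$. Then:
\begin{enumerate}
\item $w_1\geq6$, and $w_2-w_1\geq4$ if $e=2$,
\item $q(n-w_1)<2w_1$,
\item $n<2w_1-4$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $q\geq6$, and $e\leq2$ by Theorem \ref{thm:radius}. Part (iii) follows from (i) and (ii), since they give $n<\frac43w_1\leq2w_1-4$.

If $e=1$, then $qw_1=1+n(q-1)$. Hence $q(n-w_1)=n-1$ is a positive multiple of $q$, so $n\geq q+1$ and $w_1\geq q$. Moreover $2w_1>\frac53n>n-1$, which proves (ii).

Let $e=2$ and put $\Delta=w_2-w_1$. Expanding $L_2$ gives
\[
q(w_1+w_2)=2(n-2)(q-1)+3q,\qquad q^2(\Delta^2-1)=4(n-2)(q-1).
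\]
Thus $\Delta\geq2$ and $q-1$ divides $\Delta^2-1$. If $\Delta\leq3$ then $q\in\{2,3,4,5,9\}$, so $\Delta\geq4$. Solving for $w_1$ and $n$, we obtain
\[
w_1=\frac{q(\Delta^2-1)}4-\frac{\Delta-3}2,\qquad
n-w_1=\frac{\Delta+1}2+\frac{q(\Delta^2-1)}{4(q-1)}.
\]
Hence $w_1\geq\frac12(3\Delta^2-\Delta)\geq22$, and
\[
2w_1-q(n-w_1)=\frac{q(\Delta+1)}4\left(\frac{(\Delta-1)(q-2)}{q-1}-2\right)-(\Delta-3).
\]
Here $\frac14q(\Delta+1)\geq\frac{15}2$, and the large bracket is at least $\frac15(4\Delta-14)\geq\frac25(\Delta-3)$. The right hand side is therefore at least $2(\Delta-3)>0$.
\end{proof}

\section{Decomposing a perfect code along a parity check}\label{sec:decomp}

In this section and the next, $q$ is not a prime power, $C\subseteq Q^n$ is a nontrivial $e$-perfect code, and $\varphi_1,\ldots,\varphi_n$ is a parity check modulo $p$ for $C$. Set
\[
I=\{i\in[n]\colon\varphi_i\text{ is not constant}\},\qquad w=|I|,\qquad\zeta=\exp(2\pi\sqrt{-1}/p).
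\]
By absorbing the constant maps into a nonconstant one, we may assume that $\varphi_i=0$ for $i\notin I$. We call a map between finite sets \emph{balanced} if all elements of the target have the same number of preimages.

Over a finite field it is standard that a nonzero vector orthogonal to a $1$-perfect code has weight $w_1$ (see \cite{EtzionVardy,HedenKrotov}). The next lemma gives the analogous statement for arbitrary maps.

\begin{lem}\label{lem:balanced}
The map $\varphi_i$ is balanced for every $i\in I$. In particular $p\mid q$. Moreover, $w\in\{w_1,\ldots,w_e\}$.
\end{lem}

\begin{proof}
For $i\in I$ define $u_i(x)=\zeta^{\varphi_i(x_i)}$ and $\mu_i=\frac1q\sum_{a\in Q}\zeta^{\varphi_i(a)}$. Since $\varphi_i$ is not constant, $|\mu_i|<1$. By (P2),
\begin{equation}\label{eq:product}
\prod_{i\in I}u_i=1\quad\text{on }C.
\end{equation}
Let $Z=\{i\in I\colon\mu_i=0\}$ and $K=I\setminus Z$. We claim that $K=\varnothing$. In the following, $\E$ denotes the average over $C$.

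Suppose first that $|K|\geq w_1$. Choose $K_2\subset K$ with $|K_2|=w_1-1$, choose $j\in K_2$, and put $K_1=I\setminus K_2$. By Lemma \ref{lem:zeros}(iii), $|K_1|\leq w_1-2$. From \eqref{eq:product} we have
\[
\prod_{i\in K_1}u_i=\prod_{i\in K_2}\overline{u_i}
\qquad\text{and}\qquad
u_j\prod_{i\in K_1}u_i=\prod_{i\in K_2\setminus\{j\}}\overline{u_i}
\]
on $C$. Each side of each equation involves at most $w_1-1$ coordinates, so taking averages gives
\[
\prod_{i\in K_1}\mu_i=\prod_{i\in K_2}\overline{\mu_i}
\qquad\text{and}\qquad
\mu_j\prod_{i\in K_1}\mu_i=\prod_{i\in K_2\setminus\{j\}}\overline{\mu_i}.
\]
As $\mu_i\neq0$ for $i\in K_2$, it follows that $|\mu_j|^2=1$, a contradiction.

Suppose next that $0<|K|<w_1$, and let $j\in K$. The function $h=\prod_{i\in Z}u_i$ lies in $U_Z(Q^n)$, and $(u_j-\mu_j)h$ lies in $U_{Z\cup\{j\}}(Q^n)$. On $C$ we have $h=\prod_{i\in K}\overline{u_i}$, and so
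\[
\E[h]=\prod_{i\in K}\overline{\mu_i}\neq0,\qquad
\E[(u_j-\mu_j)h]=(1-|\mu_j|^2)\prod_{i\in K\setminus\{j\}}\overline{\mu_i}\neq0.
\]
Thus $Z$ and $Z\cup\{j\}$ both belong to $\Sp(f)$. This contradicts Theorem \ref{thm:lloyd}, because $\{0,w_1,\ldots,w_e\}$ contains no two consecutive integers by Lemma \ref{lem:zeros}(i). The claim is proved.

Hence $\sum_{a\in Q}\zeta^{\varphi_i(a)}=0$ for all $i\in I$. The minimal polynomial of $\zeta$ over $\mathbb{Q}$ is $1+x+\cdots+x^{p-1}$, so $\varphi_i$ is balanced. Finally, $\prod_{i\in I}u_i$ lies in $U_I(Q^n)$, and so $I\in\Sp(f)$ by \eqref{eq:product}.
\end{proof}

Let $B$ be a set of size $q/p$. By Lemma \ref{lem:balanced}, in each coordinate $i\in I$ we may identify $Q$ with $\Z_p\times B$ in such a way that $\varphi_i$ is the first projection. Then
\[
Q^n=\Z_p^I\times Y,\qquad\text{where }Y=B^I\times Q^{[n]\setminus I},
\]
and we regard $Y$ as a product of $n$ sets indexed by $[n]$. We write a word as $(c,y)$, or as $(c,b,z)$ with $b\in B^I$ and $z\in Q^{[n]\setminus I}$. The \emph{fibre} of $C$ over $c\in\Z_p^I$ is
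\[
C_c=\{y\in Y\colon(c,y)\in C\}.
\]
Put $\sigma(c)=\sum_{i\in I}c_i$. Condition (P2) says that $C_c$ is empty unless $c$ is one of the $p^{w-1}$ vectors with $\sigma(c)=0$.

\section{Deriving divisibility conditions from the fibres}\label{sec:div}

Both of our conditions express that the number of codewords in a certain subset of $Q^n$, or an integer combination of such numbers, is an integer. The nonexistence results of \cite{HedenRoos} also rest on a divisibility condition. Here the parity check allows us to compute numbers which are not otherwise determined by the parameters.

\subsection{The sum of the fibres}

\begin{prop}\label{prop:sum}
The largest zero $w_e$ of the Lloyd polynomial divides $e!\,p^{w-1}$.
\end{prop}

\begin{proof}
Define $g\colon Y\to\Z$ by $g(y)=\sum_{c}f(c,y)$, the number of fibres containing $y$. Its mean value is $|C|/|Y|=p^w/V$.

We claim that
\begin{equation}\label{eq:shift}
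S\in\Sp(g)\quad\Longrightarrow\quad S\in\Sp(f)\ \text{ and }\ S\cup I\in\Sp(f).
\end{equation}
Indeed, take $h\in U_S(Y)$ with $\sum_yg(y)h(y)\neq0$. The function $(c,y)\mapsto h(y)$ lies in $U_S(Q^n)$. The function $(c,y)\mapsto\zeta^{\sigma(c)}h(y)$ lies in $U_{S\cup I}(Q^n)$, because for $i\in I$ the product of $\zeta^{c_i}$ with any function of $b_i$ sums to zero over $\Z_p\times B$. The two functions agree on $C$, and each has sum $\sum_yg(y)h(y)$ over $C$. This proves the claim.

Fix $i\in I$, and let $S\in\Sp(g)$ be nonempty. If $i\notin S$, then \eqref{eq:shift} and Theorem \ref{thm:lloyd} give $|S|<|S\cup I|\leq w_e$. Therefore
\begin{equation}\label{eq:dichotomy}
i\in S\qquad\text{or}\qquad|S|\in\{w_1,\ldots,w_{e-1}\}.
\end{equation}
Now consider the following operators on $\C^Y$:
\[
\Dmat=\sum_{j\in I}(q\Imat-p\Jmat_j)+\sum_{j\notin I}(q\Imat-\Jmat_j),
\qquad
\Mmat=\Jmat_i\prod_{k=1}^{e-1}(qw_k\Imat-\Dmat).
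\]
By \eqref{eq:J}, $\Dmat$ acts on $U_S(Y)$ as multiplication by $q|S|$. So by \eqref{eq:dichotomy}, $\Mmat$ annihilates every component of $g$ except the constant one. Using \eqref{eq:V}, we find that $\Mmat g$ is the constant function with value
\[
\frac qp\cdot q^{e-1}w_1\cdots w_{e-1}\cdot\frac{p^w}{V}=\frac{e!\,p^{w-1}}{w_e}.
\]
Since $\Mmat$ has integer entries and $g$ is integer-valued, this number is an integer.
\end{proof}

\subsection{The size of a fibre}

\begin{prop}\label{prop:size}
The size $V$ of a ball divides $p\,(q/p)^w$.
\end{prop}

\begin{proof}
For $c\in\Z_p^I$ and $z\in Q^{[n]\setminus I}$, let
\[
N(c,z)=|\{b\in B^I\colon(b,z)\in C_c\}|.
\]
We show that $N(c,z)$ depends only on $\sigma(c)$. For $a\in\Z_p^I$, $T\subseteq[n]\setminus I$ and $h\in U_T(Q^{[n]\setminus I})$, put
\[
\widehat N(a,h)=\sum_{c,z}N(c,z)\,\zeta^{a\cdot c}h(z)=\sum_{(c,b,z)\in C}\zeta^{a\cdot c}h(z).
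\]
The function $(c,b,z)\mapsto\zeta^{a\cdot c}h(z)$ lies in $U_{\supp(a)\cup T}(Q^n)$. Also $\widehat N(a+j\allone,h)=\widehat N(a,h)$ for all $j\in\Z_p$, where $\allone$ is the all-one vector, since $\sigma(c)=0$ on $C$.

Suppose that $\widehat N(a,h)\neq0$, and that $T\neq\varnothing$ or $a$ is not a multiple of $\allone$. Then each of the $p$ sets $\supp(a+j\allone)\cup T$ is a nonempty member of $\Sp(f)$, and so has size at least $w_1$. Every $i\in I$ lies in exactly $p-1$ of these sets. Averaging their sizes, we obtain
\[
w_1\leq\frac{p-1}p\,w+(n-w)=n-\frac wp.
\]
By Lemma \ref{lem:balanced} we have $w\geq w_1$ and $p\mid q$, and $p\leq q/2$ as $q$ is not prime. Hence $n-w_1\geq2w_1/q$, contrary to Lemma \ref{lem:zeros}(ii).

It follows that $N$ is a linear combination of the functions $\zeta^{j\sigma(c)}$, $j\in\Z_p$. Thus $N$ is constant on the $p^{w-1}q^{n-w}$ pairs $(c,z)$ with $\sigma(c)=0$, and it vanishes elsewhere. Its value on these pairs is the integer
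\[
\frac{|C|}{p^{w-1}q^{n-w}}=\frac{p\,(q/p)^w}{V}.\qedhere
\]
\end{proof}

\section{The alphabet of a perfect code with a parity check}\label{sec:main}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a nontrivial $e$-perfect code over an alphabet of size $q$, where $q$ is not a prime power. If $C$ has a parity check modulo $p$, then:
\begin{enumerate}
\item $w_e$ is a power of $p$, or $e=2$ and $w_2$ is twice a power of $p$,
\item $p^2$ divides $q$.
\end{enumerate}
In particular, $C$ has a parity check modulo at most one prime.
\end{thm}

\begin{proof}
We have $e\leq2$ by Theorem \ref{thm:radius}, so (i) is Proposition \ref{prop:sum}. Since $w_e\geq6$, part (i) determines $p$ and shows that $p\mid w_e$. We also have $p\mid q$ by Lemma \ref{lem:balanced}. By \eqref{eq:V}, $V$ equals $qw_1$ or $\frac12q^2w_1w_2$ according as $e=1$ or $e=2$, and in both cases $p^2\mid V$. Proposition \ref{prop:size} now shows that $p$ divides $q/p$.
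\end{proof}

\begin{cor}\label{cor:hamming}
Let $q\geq2$ and $m\geq2$. There is a $q$-ary $1$-perfect code of length $(q^m-1)/(q-1)$ which satisfies a parity check if and only if $q$ is a prime power.
\end{cor}

\begin{proof}
Such a code is nontrivial and has $w_1=q^{m-1}$. If $q$ is not a prime power then neither is $w_1$, contrary to Theorem \ref{thm:main}(i). Conversely, let $q$ be a power of $p$, and let $(a_1,\ldots,a_n)$ be a nonzero vector orthogonal to the Hamming code over $\F_q$. Then the maps $\varphi_i(x)=\operatorname{Tr}_{\F_q/\F_p}(a_ix)$ form a parity check.
\end{proof}

\begin{cor}\label{cor:squarefree}
Let $q$ be composite and squarefree. Then no nontrivial perfect code over an alphabet of size $q$ satisfies a parity check. In particular, the differences of the words of a nontrivial perfect code in $\Z_q^n$ generate $\Z_q^n$.
\end{cor}

\begin{proof}
This is immediate from Theorem \ref{thm:main}(ii).
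\end{proof}

Note that the last assertion of Theorem \ref{thm:main} contains Theorem \ref{thm:lenstra} for abelian groups. Indeed, a subgroup which is a perfect code has index $V$, and by \eqref{eq:V} with $e\leq 2$ this is divisible by every prime factor of $q$.

For radius $1$, the same conclusions hold for balanced checks with values in an arbitrary finite group.

\begin{thm}\label{thm:group}
Let $C\subseteq Q^n$ be a nontrivial $1$-perfect code and let $G$ be a nontrivial finite group. Suppose that for some $t\in[n]$ there are balanced maps $\psi_1,\ldots,\psi_t\colon Q\to G$ such that
\begin{equation}\label{eq:group}
\psi_1(x_1)\psi_2(x_2)\cdots\psi_t(x_t)=1\qquad\text{for all }x\in C.
\end{equation}
Then $C$ satisfies a parity check. Moreover, $q$ is a prime power if $|G|=q$, if $C$ has Hamming parameters, or if $q$ is squarefree.
\end{thm}

The theorem is a consequence of Lemma \ref{lem:pgroup}, which we prove afterwards by a direct count.

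\begin{proof}[Proof of Theorem \ref{thm:group}]
By Lemma \ref{lem:pgroup}, $G$ is a $p$-group, which settles the case $|G|=q$. A nontrivial $p$-group has a homomorphism onto $\Z_p$. Composing it with the maps $\psi_i$ gives a parity check modulo $p$, and Corollaries \ref{cor:hamming} and \ref{cor:squarefree} apply.
\end{proof}

\begin{lem}\label{lem:pgroup}
Under the hypotheses of Theorem \ref{thm:group}, $G$ is a $p$-group for some prime $p$.
\end{lem}

\begin{proof}
We have $w_1\geq2$, so the first coordinate takes every value on $C$. Hence $t\geq2$, and it suffices to show that $t\mid p^{t-1}$ for every prime $p$ dividing $|G|$.

Let $P=\langle\delta\rangle$ be a subgroup of $G$ of order $p$, and let $B$ be a set of size $q/|G|$. For $i\in[t]$, identify $\psi_i^{-1}(P)$ with $P\times B$ so that $\psi_i$ is the first projection. Fix $z\in Q^{n-t}$, and define
\[
g(b)=|\{c\in P^t\colon(c,b,z)\in C\}|\qquad(b\in B^t).
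\]
Fix $b\in B^t$ and consider the $p^{t-1}$ words $x=(c,b,z)$ with $c\in P^t$ and $c_1\cdots c_t=\delta$. None of them is in $C$, so each is adjacent to exactly one codeword $x'$. By \eqref{eq:group}, $x'$ differs from $x$ in a coordinate $i\in[t]$, and $\psi_i(x'_i)=c_i\delta^{-1}\in P$. Thus $x'=(c',b',z)$, where $c'\in P^t$ and $b'$ agrees with $b$ outside coordinate $i$. Conversely, given $i\in[t]$ and a codeword of this form, we recover a unique $x$ by replacing its $i$th entry with $(c'_i\delta,b_i)$. Counting the pairs $(i,x')$ gives
\[
\sum_{i=1}^t(\Jmat_ig)(b)=p^{t-1}\qquad\text{for all }b\in B^t.
\]
By \eqref{eq:J}, $\sum_i\Jmat_i$ acts on $U_S(B^t)$ as multiplication by $|B|(t-|S|)$. Hence $\Sp(g)\subseteq\{\varnothing,[t]\}$, and so $\Jmat_1g,\ldots,\Jmat_tg$ are all the same constant function. Its value $p^{t-1}/t$ must be an integer.
\end{proof}

\begin{exmp}\label{ex:12}
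The smallest size of an alphabet which is neither a prime power nor squarefree is $q=12$. Suppose that a nontrivial $1$-perfect code over this alphabet satisfies a parity check. By Theorem \ref{thm:main}, $p=2$ and $w_1=2^k$ for some $k\geq1$. From $12w_1=1+11n$ we get $2^k\equiv1\pmod{11}$, so $10\mid k$. Hence $n=(12\cdot2^{10j}-1)/11$ for some $j\geq1$, and in particular $n\geq1117$.
\end{exmp}

\begin{remark}\label{rem:open}
Two kinds of nontrivial perfect code over alphabets of non-prime-power size are not excluded by our results. The first kind satisfies no parity check at all. The second has a parity check modulo a single prime $p$, and has parameters satisfying both conditions of Theorem \ref{thm:main}, as in Example \ref{ex:12}. We do not know whether either kind exists.
\end{remark}

\end{document}
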